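# Sharp Finite-Sample Inference for Direct Effects under Dense, Unknown Interference

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study confidence intervals for direct treatment effects when every unit may affect every other through an unknown network. We assume bounded outcomes and that spillovers involve interactions among at most $\beta$ other units at a time. We prove that the Horvitz–Thompson estimator then satisfies Hoeffding's inequality with the sample size $n$ replaced by exactly $n/(\beta+1)$. No condition on degrees, decay or monotonicity is needed. Under fair coin flips, we find the exact worst-case moment generating function of the estimation error. The resulting interval for the realized direct effect has radius $\sqrt{2(\beta+1)\log(2/\alpha)/n}$. We show that no design or estimator improves on this radius, even in the leading constant, when $\alpha\to0$ and $(\beta+1)\log(1/\alpha)=o(n)$. As an application, we determine the asymptotically exact trade-off in Yao's box problem with quantum queries and quantum advice.

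## 1 Introduction

Suppose that an online marketplace gives a promotion to a random half of its sellers and records their sales. The sellers compete for the same buyers, so each seller's outcome may respond to every other seller's treatment. The platform does not know who competes with whom. It would still like a confidence interval for the effect of the promotion on the sellers themselves.

Without interference, Hoeffding's (1963) inequality gives an interval that is valid at every sample size. With interference, each term of the estimation error still has mean zero given the other units' treatments. However, no ordering of the units need turn the terms into martingale differences, and every pair of terms may be dependent.

We ask what an interval with exponentially small error probability must cost when the network is unrestricted. We answer this in terms of the *order* of interference, the largest number of other units whose treatments interact in a single term of an outcome. Order $\beta$ divides the effective sample size by $\beta+1$, and the density of the network costs nothing further. To our knowledge, the optimal answer was not known.

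The results connect to three lines of work. First, design-based inference under interference usually limits dependence among units (Aronow and Samii, 2017; Chin, 2018; Sävje, Aronow and Hudgens, 2021; Leung, 2022). Results for dense networks use anonymous interference together with a random or convergent sequence of graphs (Li and Wager, 2022; Park and Wager, 2026). Low-order outcome models are due to Cortez-Rodriguez, Eichhorn and Yu (2023), who estimate total effects on bounded-degree networks. Kandiros, Harshaw and Sävje (2026) develop minimax theory for a known network.

Second, concentration inequalities for dependent sums do not give our rate. Dependency-graph bounds (Janson, 2004) are vacuous on a complete graph. The exchangeable-pairs inequality of Chatterjee (2007) depends on pointwise sensitivities, which can be of order $\beta^2$ here.

Third, the closest mathematical work is in complexity theory. Meir and Wigderson (2019) study the prediction of each bit of a string from the other bits. Smal and Talebanfard (2018) prove the sharp entropy bound when the predictors are decision trees. We extend that bound to all bounded polynomials, for which there is no sequence of queries to follow. Hhan, Jo and Liu (2026) treat quantum predictors by an operator-norm method, and we claim no priority for the order of magnitude in that setting. Our contribution there is the exact inequality.

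The proof combines an eigenvalue bound of the kind used for Hamming balls (Friedman and Tillich, 2005), Chebyshev polynomials as used by Carne (1985), and the tensor power trick. The additional step is to apply the Chebyshev polynomials in stages, changing both the scale and the statistic as the degree grows. This recovers the sharp constant.

Sections 2–4 give the setting, target and assumptions. Section 5 contains the main results, and Section 6 extends them. Sections 7 and 8 give a numerical illustration and the application. Proofs are in the appendix.

## 2 Setting

There are $n$ units. A design is a probability distribution for the assignment $Z\in\{0,1\}^n$. Unit $i$ has fixed potential outcomes $Y_i(z)=Y_i(z_i,z_{-i})$, and we observe $Z$ and $Y_i(Z)$. Write $\varepsilon_i=2z_i-1$. Logarithms are natural.

A function of several variables has **order at most $d$** if it is a sum of functions that each depend on at most $d$ of the variables. On $\{0,1\}^n$, this means that it is a polynomial of degree at most $d$.

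The following *block example* will serve as a benchmark. Partition the units into blocks of size $b$, and for $i$ in block $B$ set

$$Y_i(z)=\frac12+\frac12\prod_{j\in B\setminus\{i\}}\varepsilon_j. \tag{1}$$

No unit responds to its own treatment. Yet $\varepsilon_i(2Y_i-1)$ is the same for all units in a block, so the block looks as if it had a direct effect of $+1$ or $-1$. With one block of size $n$, this false signal does not average out. Some restriction on interference is therefore necessary.

## 3 Defining the direct effect

Our target is the **realized direct effect**

$$\tau(Z)=\frac1n\sum_{i=1}^n\big\{Y_i(1,Z_{-i})-Y_i(0,Z_{-i})\big\}.$$

It is the average effect of switching one unit's treatment while the other treatments stay as they were assigned. Sävje, Aronow and Hudgens (2021) call it the assignment-conditional average treatment effect.

If a unit's own treatment enters its outcome additively, $\tau(Z)$ is the usual fixed average direct effect. In general it depends on $Z$. Section 6.4 treats its expectation.

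## 4 Inferential assumptions

**C1 (Bernoulli design).** The $Z_i$ are independent Bernoulli$(p)$ variables, with $0<p<1$.

**C2 (Bounded outcomes).** $Y_i(z)\in[0,1]$ for all $i$ and $z$.

**C3 (Order of interference).** For each $i$, the functions $Y_i(0,\cdot)$ and $Y_i(1,\cdot)$ have order at most $\beta$.

We write $b=\beta+1$. The case $\beta=0$ is no interference. The reduced form of a linear-in-means model has $\beta=1$, whatever the network.

C3 also covers treatment-dependent networks in which a unit inspects at most $\beta$ other treatments, choosing each in light of the previous ones. Averages of such responses have the same order. Nothing limits how many units affect a given unit, or how many it affects.

## 5 Estimation and inference

We use the Horvitz–Thompson estimator with outcomes centered at $1/2$:

$$\widehat\tau=\frac1n\sum_{i=1}^n w_i\Big(Y_i(Z)-\frac12\Big),\qquad w_i=\frac{Z_i-p}{p(1-p)}.$$

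Checking the cases $Z_i=0$ and $Z_i=1$ gives

$$\widehat\tau-\tau(Z)=\frac1n\sum_{i=1}^n w_im_i,\qquad m_i=(1-p)Y_i(1,Z_{-i})+pY_i(0,Z_{-i})-\frac12. \tag{2}$$

Here $|m_i|\le1/2$, and $m_i$ does not depend on $Z_i$. Each term $w_im_i$ therefore has order at most $b$ and has mean zero given $Z_{-i}$. Our main result concerns all sums with this structure.

**Theorem 1.** *Let $U_1,\dots,U_n$ be independent and finitely valued. Suppose that, for each $i$,*

- *$s_i=s_i(U)$ has order at most $b_i$, where $1\le b_i\le b$;*
- *$\mathrm E[s_i\mid U_{-i}]=0$;*
- *changing $U_i$ alone changes $s_i$ by at most $c_i>0$.*

*For $a\in\mathbb R^n$, put $\Lambda(a)=\log \mathrm E\exp(\sum_i a_is_i)$. Then:*

*(i) $\displaystyle\Lambda(a)\le\frac b8\sum_i a_i^2c_i^2$.*

*(ii) $\displaystyle\Lambda(a)\le\frac9{32}\sum_i b_ia_i^2c_i^2$.*

*(iii) If the $U_i$ are uniform signs and $|s_i|\le1$, then $\displaystyle\Lambda(a)\le\frac1b\sum_i\log\cosh(ba_i)$.*

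For $b=1$, part (i) is Hoeffding's bound. Equality holds in (iii) when the units form blocks of size $b$, each $s_i$ is the product of the signs in its block, and $a$ is constant on blocks. This also shows that the constant in (i) is optimal.

Define

$$\varphi(t)=\tfrac12(1+t)\log(1+t)+\tfrac12(1-t)\log(1-t),\qquad |t|\le1.$$

It satisfies $\varphi(t)\ge t^2/2$.

**Proposition 1 (Finite-sample inference).** *Under C1–C3, for every $t>0$,*

$$\Pr\big(|\widehat\tau-\tau(Z)|\ge t\big)\le2\exp\{-8np^2(1-p)^2t^2/b\}.$$

*If $p=1/2$, then for all real $\lambda$ and all $t\in[0,1]$,*

$$\mathrm E\,e^{\lambda n(\widehat\tau-\tau(Z))}\le\cosh(\lambda b)^{n/b},\qquad \Pr\big(|\widehat\tau-\tau(Z)|\ge t\big)\le2e^{-n\varphi(t)/b}.$$

*When $b$ divides $n$, the block example attains the moment generating function bound for every $\lambda$.*

In particular, under fair coin flips the interval

$$\widehat\tau\ \pm\ \sqrt{\frac{2b\log(2/\alpha)}n} \tag{3}$$

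covers $\tau(Z)$ with probability at least $1-\alpha$. Computing it requires a bound on $\beta$ and no information about the network.

We next ask whether another procedure can do better. Let $\ell^*(n,\beta,\alpha)$ be the infimum of all $\ell$ for which some design and some possibly randomized estimator $\widetilde\tau$ satisfy

$$\Pr\big(|\widetilde\tau-\tau(Z)|>\ell\big)\le\alpha$$

for all outcomes obeying C2 and C3. The design need not obey C1.

**Proposition 2 (Optimality over all designs and estimators).** *Let $m=\lfloor n/b\rfloor$, and let $S_N$ denote a sum of $N$ independent uniform signs. For every design, every estimator and every integer $1\le K\le m$, there are outcomes satisfying C2 and C3 for which*

$$\Pr\Big(|\widetilde\tau-\tau(Z)|\ge\frac{Kb}n\Big)\ge\frac12\Pr(S_{m-K}\ge K). \tag{4}$$

*Consequently, if $\alpha\to0$ and $b\log(1/\alpha)/n\to0$, then*

$$\ell^*(n,\beta,\alpha)=(1+o(1))\sqrt{\frac{2b\log(1/\alpha)}n}.$$

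*For fixed $\alpha<1/4$ and $b=o(n)$, $\ell^*$ is of exact order $\sqrt{b/n}$.*

The lower bound uses a fixed union of cliques, which may be revealed to the analyst. Thus an unknown network of arbitrary density is asymptotically no harder than a known partition into groups of size $\beta+1$.

## 6 Extensions

### 6.1 Unit-specific orders

Suppose that unit $i$ has order $\beta_i$, and let $\bar b=n^{-1}\sum_i(\beta_i+1)$. Applying Theorem 1(ii) to (2) gives the first bound of Proposition 1 with $b$ replaced by $9\bar b/4$. A few units with very complex responses therefore matter only through the average order.

### 6.2 Outcomes of unbounded order

Suppose that, for each $i$ and $z_i$, the function $Y_i(z_i,\cdot)-1/2$ is a sum of layers. Layer $k$ has order at most $\beta_k$ and absolute value at most $\eta_k$. Put $\Gamma=\sum_k\eta_k\sqrt{\beta_k+1}$. Then, under C1,

$$\Pr\big(|\widehat\tau-\tau(Z)|\ge t\big)\le2\exp\{-2np^2(1-p)^2t^2/\Gamma^2\}.$$

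To see this, apply Theorem 1(i) to each layer of (2), with $c_i=\eta_k/\{p(1-p)\}$. Sub-Gaussian scale parameters add by Hölder's inequality. Root-$n$ inference thus extends to outcomes whose higher-order layers decay fast enough.

### 6.3 Simultaneous inference

Let $\mathcal A\subset[-1,1]^n$ be a finite family of weight vectors, fixed before assignment. For $a\in\mathcal A$, define $\tau_a(Z)$ and $\widehat\tau_a$ by multiplying unit $i$'s term by $a_i$. When $p=1/2$, Theorem 1 and a union bound show that, with probability at least $1-\alpha$,

$$\max_{a\in\mathcal A}|\widehat\tau_a-\tau_a(Z)|\le\sqrt{2b\log(2|\mathcal A|/\alpha)/n}.$$

Searching over subgroups or targeting rules therefore has only a logarithmic cost.

### 6.4 The expected direct effect

Suppose that changing $z_j$ changes $n\tau(z)$ by at most $\gamma_j$. By McDiarmid's (1989) inequality, widening (3) by

$$n^{-1}\Big\{\tfrac12\log(2/\alpha')\sum_j\gamma_j^2\Big\}^{1/2}$$

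gives an interval that covers $\mathrm E\,\tau(Z)$ with probability at least $1-\alpha-\alpha'$.

Some such condition is needed for this target. The outcomes $Y_i=z_i$ and $Y_i=z_1z_i$ give identical data whenever unit 1 is treated. Under fair coin flips, their expected direct effects differ by about $1/2$.

## 7 Numerical illustration

Take $n=10{,}000$, $p=1/2$ and $\alpha=0.05$. The table compares our radius with the one from Chebyshev's inequality, using the worst-case mean squared error $b/n$. For 1,000 weighted effects, both methods use a union bound. The entries are evaluations of the formulas.

| $\beta$ | One effect: ours | One effect: Chebyshev | 1,000 effects: ours | 1,000 effects: Chebyshev |
|---|---|---|---|---|
| 0 | 0.027 | 0.045 | 0.046 | 1.41 |
| 2 | 0.047 | 0.077 | 0.080 | 2.45 |
| 9 | 0.086 | 0.141 | 0.146 | 4.47 |

Effects lie in $[-1,1]$, so the radii in the last column are too large to be useful.

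## 8 Application: Yao's box problem

In the box problem of Yao (1990), a uniformly random string $x\in\{0,1\}^N$ is first summarized in a short advice message. An algorithm then receives the advice and a uniformly random index $i$. It must guess $x_i$ after making $T$ queries to the *other* bits. Its advantage is an average of terms like those in Theorem 1.

We allow quantum queries and an advice state of $S$ qubits that depends arbitrarily on $x$. Earlier quantum bounds are due to Nayebi et al. (2015), Chung et al. (2020), and Hhan, Jo and Liu (2026). The following gives the asymptotically exact trade-off. Let $H$ denote binary entropy in bits.

**Proposition 3.** *If the algorithm succeeds with probability $s\ge1/2$, then*

$$S\ \ge\ \frac{N\,\{1-H(s)\}}{2T+1}.$$

*Conversely, fix $s>1/2$ and let $N/(2T+1)\to\infty$. Success probability $s-o(1)$ is attainable with classical advice of length $1+o(1)$ times the right-hand side.*

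For $T=0$, this is Nayak's (1999) bound for quantum random access codes. For general $T$, it shows that quantum advice gives no first-order gain over classical advice. It also shows that one quantum query is worth two classical queries, since the same proof gives the denominator $T+1$ for classical queries.

## 9 Conclusion

For the realized direct effect, interference of order $\beta$ divides the effective sample size by $\beta+1$, whatever the network. Fair coin flips and the Horvitz–Thompson estimator attain the optimal leading constant at high confidence levels.

Three limits remain. The analyst must supply a bound on the order. We have not determined the minimax constant at a fixed confidence level. We also do not know whether the factor $9/4$ for unit-specific orders can be removed.

## Appendix A: Analytical results

We work on a finite product space with product measure $\mu$ of full support. Let $\mathrm E_i$ denote integration over coordinate $i$. For real $d\ge0$, let $\mathcal P_d$ be the space of functions of order at most $d$.

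For Proposition 3, we also allow functions with values in the $M\times M$ complex matrices, with inner product $\langle P,Q\rangle=\mathrm E\operatorname{tr}(P^*Q)$. Everywhere else, $M=1$ and functions are real.

Orders add under multiplication. Moreover,

$$\sum_i\|Q-\mathrm E_iQ\|^2\le d\,\|Q\|^2\qquad(Q\in\mathcal P_d). \tag{5}$$

Indeed, the orthogonal Hoeffding decomposition $Q=\sum_AQ_A$ has $Q_A=0$ for $|A|>d$, and $\|Q-\mathrm E_iQ\|^2=\sum_{A\ni i}\|Q_A\|^2$.

### A.1 Two lemmas

Define the even convex function

$$\psi(y)=\tfrac12\big(1-\sqrt{1-y^2}\big),\qquad |y|\le1.$$

**Lemma A.1.** *Let $\|Q\|=1$ and $I=\|Q-\mathrm E_iQ\|^2$.*

*(a) Suppose that $s$ and $Q$ are real, $\mathrm E_is=0$, and changing coordinate $i$ changes $s$ by at most $c$. Then $\langle Q,sQ\rangle^2\le c^2I$.*

*(b) Suppose that coordinate $i$ is a uniform sign $\varepsilon_i$. Let $s=\varepsilon_iu$, where $u$ is Hermitian, has operator norm at most $1$, and does not depend on $\varepsilon_i$. Then $\psi(\langle Q,sQ\rangle)\le I$.*

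*Proof.* (a) Fix the other coordinates. Put $v=(\mathrm E_iQ^2)^{1/2}$, and let $s_0$ be the midpoint of the range of $s$. Both $s$ and $Q^2-v^2$ have $\mathrm E_i$-mean zero, so

$$|\mathrm E_i[sQ^2]|=|\mathrm E_i[(s-s_0)(Q^2-v^2)]|\le\frac c2\,\mathrm E_i|Q^2-v^2|.$$

By Cauchy–Schwarz,

$$\mathrm E_i|Q^2-v^2|\le\{\mathrm E_i(Q-v)^2\,\mathrm E_i(Q+v)^2\}^{1/2}=2v\{v^2-(\mathrm E_iQ)^2\}^{1/2}.$$

Integrating over the other coordinates and applying Cauchy–Schwarz again gives $|\langle Q,sQ\rangle|\le c\sqrt I$.

(b) Write $Q=Q_0+\varepsilon_iQ_1$, where $Q_0$ and $Q_1$ do not depend on $\varepsilon_i$. Then $\|Q_1\|^2=I$ and $\|Q_0\|^2=1-I$. The number $y=\langle Q,sQ\rangle=2\operatorname{Re}\langle Q_0,uQ_1\rangle$ therefore satisfies $y^2\le4I(1-I)$. Hence $\sqrt{1-y^2}\ge1-2I$, which is the claim. ∎

Let $T_j$ be the Chebyshev polynomial of degree $j$. We use the facts that $|T_j|\le1$ on $[-1,1]$ and

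$$T_j(y)\ge\tfrac12e^{j\theta}\qquad\text{whenever }\theta\ge0\text{ and }y\ge\cosh\theta. \tag{6}$$

**Lemma A.2.** *Let $0=d_0\le d_1\le\dots\le d_L$. For $\ell=1,\dots,L$, let $X_\ell\in\mathcal P_{B_\ell}$ be Hermitian-valued, with $B_\ell\ge1$. Suppose that $R_\ell>0$ and*

$$|\langle Q,X_\ell Q\rangle|\le R_\ell\|Q\|^2\qquad\text{for all }Q\in\mathcal P_{d_\ell}.$$

*Put $j_\ell=\lfloor(d_\ell-d_{\ell-1})/B_\ell\rfloor$. Then*

$$\big\|T_{j_L}(X_L/R_L)\cdots T_{j_1}(X_1/R_1)\big\|^2\le M.$$

*Proof.* Let $F_0$ be the identity matrix, so that $\|F_0\|^2=M$, and define $F_\ell=T_{j_\ell}(X_\ell/R_\ell)F_{\ell-1}$. By induction, $F_\ell\in\mathcal P_{d_\ell}$.

Let $\Pi$ be the orthogonal projection onto $\mathcal P_{d_\ell}$. The operator $G:Q\mapsto\Pi(X_\ell Q)$ on $\mathcal P_{d_\ell}$ is self-adjoint and has norm at most $R_\ell$. For $k\le j_\ell$, the function $X_\ell^kF_{\ell-1}$ already belongs to $\mathcal P_{d_\ell}$, so it equals $G^kF_{\ell-1}$.

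Thus $F_\ell=T_{j_\ell}(G/R_\ell)F_{\ell-1}$. The spectral theorem gives $\|F_\ell\|\le\|F_{\ell-1}\|$. ∎

### A.2 An entropy inequality

Adopt the assumptions of Theorem 1. For parts (i) and (ii), set $\psi_i(y)=y^2/c_i^2$. For part (iii), set $\psi_i=\psi$; in that case conditional centering implies that $s_i$ has the form required by Lemma A.1(b).

In either case, Lemma A.1 gives

$$\psi_i(\langle Q,s_iQ\rangle)\le\|Q-\mathrm E_iQ\|^2\qquad(\|Q\|=1). \tag{7}$$

This remains true if further independent coordinates are added to the space.

Let $\nu$ be any probability measure on the original space. Write $\delta_i=\mathrm E_\nu s_i$, and let $\mathcal K=\mathrm{KL}(\nu\|\mu)$ be the relative entropy.

**Lemma A.3.** *For $\ell=1,\dots,L$, choose a set of units $J_\ell$, a number $\theta_\ell>0$, and an integer $B_\ell\ge\max_{i\in J_\ell}b_i$. Suppose that*

$$D_\ell=\sum_{i\in J_\ell}\psi_i(\delta_i/\cosh\theta_\ell)$$

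*is nondecreasing in $\ell$, and put $D_0=0$. Then*

$$\mathcal K\ge2\sum_{\ell=1}^L\frac{\theta_\ell(D_\ell-D_{\ell-1})}{B_\ell}. \tag{8}$$

*Proof.* Stages with $D_\ell=0$ contribute nothing and may be discarded. For each remaining stage, put

$$x_{\ell i}=\frac{\delta_i}{\cosh\theta_\ell},\qquad g_{\ell i}=\psi_i'(x_{\ell i}),\qquad R_\ell=\sum_{i\in J_\ell}g_{\ell i}x_{\ell i}.$$

The derivative exists in case (iii) because $|x_{\ell i}|<1$. Convexity and $\psi_i(0)=0$ give $R_\ell\ge D_\ell>0$.

Take $r$ independent copies $U^1,\dots,U^r$ of the original variables, and define

$$X_\ell=\frac1r\sum_{k=1}^r\sum_{i\in J_\ell}g_{\ell i}\,s_i(U^k).$$

As a function of all $rn$ coordinates, $X_\ell$ has order at most $B_\ell$.

Let $Q\in\mathcal P_{rD_\ell}$ have norm $1$ under $\mu^{\otimes r}$, and put $y_i=r^{-1}\sum_k\langle Q,s_i(U^k)Q\rangle$. Jensen's inequality, (7) and (5) imply

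$$\sum_{i\in J_\ell}\psi_i(y_i)\le D_\ell.$$

Since each $\psi_i$ is even and convex, either choice of sign gives

$$\sum_{i\in J_\ell}g_{\ell i}(\pm y_i-x_{\ell i})\le\sum_{i\in J_\ell}\{\psi_i(y_i)-\psi_i(x_{\ell i})\}\le0.$$

Therefore $|\langle Q,X_\ell Q\rangle|\le R_\ell$, and Lemma A.2 applies with $d_\ell=rD_\ell$.

Fix $t\in(0,1)$. Let $A_r$ be the event that $X_\ell\ge R_\ell\cosh(t\theta_\ell)$ for every $\ell$. By Lemma A.2, (6) and Markov's inequality,

$$\mu^{\otimes r}(A_r)\le4^L\exp\Big(-2t\sum_\ell\theta_\ell j_\ell\Big).$$

Under $\nu^{\otimes r}$, the law of large numbers gives $X_\ell\to R_\ell\cosh\theta_\ell$ in probability. Hence $\nu^{\otimes r}(A_r)\to1$. Data processing for relative entropy gives

$$r\mathcal K\ge\nu^{\otimes r}(A_r)\log\frac1{\mu^{\otimes r}(A_r)}-\log2.$$

Divide by $r$ and let $r\to\infty$, using $j_\ell/r\to(D_\ell-D_{\ell-1})/B_\ell$. Letting $t\uparrow1$ proves (8). ∎

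### A.3 Proof of Theorem 1

First take every $J_\ell$ to be the full set of units, with $B_\ell=b$ and $\theta_\ell=(L+1-\ell)h$ for some $h>0$. Summation by parts turns (8) into

$$\mathcal K\ge\frac{2h}b\sum_{k=1}^L\sum_i\psi_i\big(\delta_i/\cosh(kh)\big).$$

The summands decrease in $k$. Letting $L\to\infty$ and then $h\downarrow0$ gives

$$\mathcal K\ge\frac2b\sum_i\int_0^\infty\psi_i(\delta_i/\cosh\theta)\,d\theta. \tag{9}$$

For $\psi_i(y)=y^2/c_i^2$, we use $\int_0^\infty\cosh^{-2}\theta\,d\theta=1$ to obtain

$$\mathcal K\ge\frac2b\sum_i\frac{\delta_i^2}{c_i^2}. \tag{10}$$

For $\psi_i=\psi$, we use the identity

$$2\int_0^\infty\psi(\delta/\cosh\theta)\,d\theta=\varphi(\delta). \tag{11}$$

Both sides are even and vanish at zero. For $0<\delta<1$, differentiating the left side and substituting $v=\tanh\theta$ gives

$$\int_0^1\frac{\delta\,dv}{\sqrt{1-\delta^2+\delta^2v^2}}=\operatorname{arsinh}\frac{\delta}{\sqrt{1-\delta^2}}=\operatorname{artanh}\delta=\varphi'(\delta).$$

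The case $\delta=1$ follows by monotone convergence. Thus (9) becomes

$$\mathcal K\ge\frac1b\sum_i\varphi(\delta_i). \tag{12}$$

This is the sharp entropy bound for polynomial predictors mentioned in the introduction.

For unit-specific orders, let $B_1<\dots<B_L$ be the distinct values of the $b_i$. Take $J_\ell=\{i:b_i\le B_\ell\}$, $\theta_\ell=3/4$ and $\psi_i(y)=y^2/c_i^2$. Since $(3/4)/\cosh^2(3/4)>4/9$, inequality (8) gives

$$\mathcal K\ge\frac89\sum_i\frac{\delta_i^2}{b_ic_i^2}. \tag{13}$$

Finally, choose $\nu$ with density proportional to $\exp(\sum_ia_is_i)$ relative to $\mu$. Then

$$\Lambda(a)=\sum_ia_i\delta_i-\mathcal K.$$

Insert (10), (13) or (12) and maximize separately over each $\delta_i$. This gives (i), (ii) and (iii), respectively. For (iii), we use $\sup_{|\delta|\le1}\{a\delta-\varphi(\delta)\}=\log\cosh a$. ∎

### A.4 Proof of Proposition 1

Apply Theorem 1 to $s_i=w_im_i$ in (2). The two values of $w_i$ differ by $1/\{p(1-p)\}$, so we may take $c_i=1/\{2p(1-p)\}$. Part (i) and Chernoff's bound give the first claim.

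When $p=1/2$, we have $s_i=2\varepsilon_im_i$ and $|s_i|\le1$. Part (iii) gives the moment generating function bound, and optimizing over $\lambda$ gives the second tail bound.

In the block example, $s_i=\prod_{j\in B}\varepsilon_j$ for every $i\in B$. Hence $n(\widehat\tau-\tau(Z))$ has the law of $bS_{n/b}$, and equality holds. ∎

### A.5 Proof of Proposition 2

Form $m$ blocks of size $b$, and give any remaining units the constant outcome $1/2$. We define two priors on the outcomes, indexed by $\sigma\in\{+1,-1\}$.

Choose $K$ blocks uniformly at random. In these blocks, set

$$Y_i(z)=\tfrac12(1+\sigma\varepsilon_i).$$

In each other block $B$, draw an independent uniform sign $\xi_B$ and set

$$Y_i(z)=\tfrac12\Big(1+\xi_B\prod_{j\in B\setminus\{i\}}\varepsilon_j\Big).$$

All these outcomes satisfy C2 and C3, and $\tau(z)=\sigma Kb/n$ for every $z$.

The observed quantity $V_B=\varepsilon_i(2Y_i(Z)-1)$ does not depend on the choice of $i\in B$. The data are equivalent to $(Z,V)$. Given $Z$, the value $V_B$ equals $\sigma$ in a chosen block and is an independent uniform sign in every other block. So, under any design, $V$ is independent of $Z$ and has distribution

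$$P_\sigma(v)=2^{K-m}\binom{N_\sigma(v)}K\Big/\binom mK,$$

where $N_\sigma(v)$ counts the entries of $v$ equal to $\sigma$.

We have $P_+(v)\le P_-(v)$ whenever $N_+(v)\le N_-(v)$. Therefore

$$\sum_v\min\{P_+(v),P_-(v)\}\ge P_+(N_+\le N_-)=\Pr(S_{m-K}\ge K).$$

Any estimate is at distance at least $Kb/n$ from one of the two targets. The two prior-averaged error probabilities thus sum to at least this overlap. One of them is at least half of it, and some outcome schedule in that prior satisfies (4).

Now suppose that $\alpha\to0$ and $b\log(1/\alpha)/n\to0$. Fix $\eta\in(0,1)$ and take

$$K=\big\lfloor(1-\eta)\sqrt{2m\log(1/\alpha)}\big\rfloor.$$

Then $K/\sqrt m\to\infty$ and $K/m\to0$. The moderate deviation theorem states that $\log\Pr(S_N\ge K)\sim-K^2/(2N)$ whenever $\sqrt N\ll K\ll N$ (Dembo and Zeitouni, 1998, Theorem 3.7.1).

The right side of (4) is therefore $\alpha^{(1-\eta)^2+o(1)}$, which eventually exceeds $\alpha$. Hence $\ell^*\ge Kb/n$. Since $mb/n\to1$, letting $\eta\downarrow0$ gives the lower bound. Interval (3) gives the matching upper bound.

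For fixed $\alpha<1/4$, take $K=\lfloor c\sqrt m\rfloor$, where $c>0$ is small enough that a standard normal variable exceeds $c$ with probability greater than $2\alpha$. The central limit theorem, (4) and (3) give the last claim. ∎

### A.6 Proof of Proposition 3

Put $b=2T+1$ and $\varepsilon_i=2x_i-1$. On index $i$, the algorithm's $\pm1$ output defines a Hermitian observable $A_i(x)$ on the advice register, with operator norm at most $1$. It does not depend on $x_i$.

Each query raises the degree of the amplitudes by at most one, so the entries of $A_i$ have degree at most $2T$ (Beals et al., 2001). With classical queries, they have degree at most $T$. Define

$$X(x)=\frac1N\sum_i\varepsilon_iA_i(x),\qquad \delta=\mathrm E\,\lambda_{\max}(X(x)).$$

Then $2s-1\le\delta\le1$. The claim is trivial if $\delta=0$, so assume $\delta>0$.

Take $r$ independent strings and $r$ advice registers, so that $M=2^{rS}$. Let $\bar X$ be the average of the $r$ copies of $X$, each acting on its own register. Then $\bar X\in\mathcal P_b$. Its largest eigenvalue is the average of the $r$ largest eigenvalues, and so converges to $\delta$ in probability.

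By Lemma A.1(b), Jensen's inequality and (5),

$$\psi(\langle Q,\bar XQ\rangle)\le\frac d{rN}\qquad(Q\in\mathcal P_d,\ \|Q\|=1).$$

Since $\psi$ is even and strictly increasing on $[0,1]$, Lemma A.2 applies with $X_\ell=\bar X$, $B_\ell=b$ and

$$\theta_\ell=(L+1-\ell)h,\qquad R_\ell=\delta/\cosh\theta_\ell,\qquad d_\ell=rN\psi(R_\ell).$$

For the polynomial $F(y)=\prod_\ell T_{j_\ell}(y/R_\ell)$, it gives $\mathrm E\operatorname{tr}F(\bar X)^2\le2^{rS}$.

The trace is at least $F(\lambda_{\max}(\bar X))^2$. For fixed $t\in(0,1)$, inequality (6) shows that this is at least $4^{-L}\exp(2t\sum_\ell\theta_\ell j_\ell)$ with probability tending to one. Take logarithms, divide by $r$, and let $r\to\infty$ and then $t\uparrow1$. After summation by parts, we obtain

$$S\log2\ge\frac{2Nh}b\sum_{k=1}^L\psi\big(\delta/\cosh(kh)\big).$$

Let $L\to\infty$ and $h\downarrow0$. By (11),

$$S\log2\ge\frac Nb\varphi(\delta)\ge\frac Nb\varphi(2s-1)=\frac Nb\{1-H(s)\}\log2.$$

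For the converse, form $m=\lfloor N/b\rfloor$ blocks of $b$ bits. Their parities are independent uniform bits. By Shannon's rate-distortion theorem (Cover and Thomas, 2006, Chapter 10), advice of $m\{1-H(s)+o(1)\}$ bits can reproduce an expected fraction $s-o(1)$ of these parities.

One quantum query computes the parity of two bits exactly. So $T$ queries compute the parity of the other $2T$ bits in the block of $i$. Adding this to the reproduced block parity gives $x_i$ whenever that reproduced parity is correct. The bits outside the blocks form a vanishing fraction of all bits. ∎
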